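\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\opt}{{\sf OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\setlist{itemsep=1pt,topsep=4pt}

\begin{document}

\title{Small Set Bipartite Vertex Expansion:\\ Approximations at and below $n^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Minimum $k$-Union problem asks for $k$ out of $n$ given sets whose union is as small as possible. In graph form it is called Small Set Bipartite Vertex Expansion (SSBVE). The best approximation known, due to Chlamt\'a\v{c}, Dinitz and Makarychev [SODA~'17], has ratio $O(n^{1/4+\eps})$ and takes time $M^{O(1/\eps)}$ on a graph with $M$ vertices.

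We remove the $\eps$ from the exponent. For all $k=O(\sqrt n)$, a range which contains the conjectured hardest instances, we give a polynomial-time $O(n^{1/4})$-approximation. For arbitrary $k$ and every $1\le\tau\le n$, we obtain ratio $O((n/\tau)^{1/4+\eps})$ in time $M^{O(\tau+\log(1/\eps))}$, with absolute constants. This gives ratio $O(n^{1/4+\eps})$ in time $M^{O(\log(1/\eps))}$, ratio $o(n^{1/4})$ in time $M^{O(\log\log n)}$, and ratio $O(n^{1/4-\delta})$ in time $M^{O(n^{4\delta})}$. The algorithms are deterministic and allow sets of any size.

We also show that the dependence on $\tau$ is matched, up to a factor $O(\sqrt{\log n})$, by a lower bound against tests of degree $\tau$.
\end{abstract}

\section{Introduction}

Given a family of sets and an integer $k$, how well can we choose $k$ of the sets so that together they contain few elements? This is the \emph{Minimum $k$-Union} problem (M$k$U). For sets of size two it is Smallest $m$-Edge Subgraph, the minimization form of Densest $k$-Subgraph (D$k$S). In the incidence graph of the family, it asks for $k$ left vertices with few neighbors, and is called \emph{Small Set Bipartite Vertex Expansion} (SSBVE).

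For a family of $n$ sets, Chlamt\'a\v{c} et al.~\cite{CDKKR16} gave an $O(\sqrt n)$-approximation. Chlamt\'a\v{c}, Dinitz and Makarychev~\cite{CDM17} improved this to $O(n^{1/4+\eps})$ for each constant $\eps>0$, which to our knowledge has remained the best guarantee. We ask how much time is needed to reach $n^{1/4}$ itself, and to go below it.

\subsection{Random models and the $n^{1/4}$ threshold}

The exponent $1/4$ comes from the log-density framework of Bhaskara et al.~\cite{BCCFV10}, which compares a random instance with one containing a planted solution. The \textsc{Hypergraph Dense vs Random} conjecture of~\cite{CDM17} concerns solutions with at most $\sqrt n$ sets. It implies that no polynomial-time algorithm has ratio $n^{1/4-\delta}$ for a constant $\delta>0$, already for $k=\sqrt n$.

The algorithm of~\cite{CDM17} approaches this threshold by following a caterpillar with $O(1/\eps)$ steps and enumerating its leaves. Each leaf adds to the exponent of the running time, and each backbone step loses a logarithmic factor in the analysis. To reach the threshold efficiently, we need far fewer guesses, and steps that lose only constant factors.

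\subsection{Problem Definitions and Notation}

\begin{definition}
An instance of SSBVE is a bipartite graph $G=(U,V,E)$ and an integer $1\le k\le |U|$. A solution is a set $A\subseteq U$ with $|A|=k$, and its cost is the size of its neighborhood $N(A)$. We write $n=|U|$ and $M=|U|+|V|$, and denote the least cost by $\opt$.
\end{definition}

Regarding each $u\in U$ as the set $N(u)$ gives exactly M$k$U with $n$ sets, so our results apply to both problems. For a nonnegative function $f$ on vertices, we write $f(A)=\sum_{u\in A}f(u)$, and we use $|f|$ and $\|f\|$ for its $\ell_1$ and $\ell_2$ norms.

\subsection{Our Results and Techniques}

Our first result reaches the threshold in polynomial time throughout the range of $k$ covered by the conjecture. The constants hidden in the next two theorems are absolute.

\begin{theorem}\label{thm:small}
For every integer $1\le\tau\le n$, SSBVE has a deterministic approximation algorithm with ratio $O\bigl((n/\tau)^{1/4}+(k/\tau)^{1/2}\bigr)$ and running time $M^{O(\tau)}$. In particular, there is a polynomial-time $O(n^{1/4})$-approximation for all $k=O(\sqrt n)$.
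\end{theorem}

Our main theorem holds for every $k$.

\begin{theorem}\label{thm:main}
For every integer $1\le\tau\le n$ and every $0<\eps\le 1/2$, both of which may depend on $n$, SSBVE has a deterministic approximation algorithm with ratio $O\bigl((n/\tau)^{1/4+\eps}\bigr)$ and running time $M^{O(\tau+\log(1/\eps))}$.
\end{theorem}

Taking $\tau=1$, or taking $\eps=1/\log_2 n$ with $\tau=\lceil\log\log n\rceil$ or $\tau=\lceil n^{4\delta}\rceil$, gives the following.

\begin{corollary}\label{cor:main}
For arbitrary $k$, SSBVE can be approximated within
\begin{enumerate}
\item $O(n^{1/4+\eps})$ in time $M^{O(\log(1/\eps))}$;
\item $O\bigl((n/\log\log n)^{1/4}\bigr)$ in time $M^{O(\log\log n)}$;
\item $O(n^{1/4-\delta})$ in time $M^{O(n^{4\delta})}$, for each constant $0<\delta<1/4$.
\end{enumerate}
\end{corollary}

Item 1 is the main theorem of~\cite{CDM17} with an exponentially smaller exponent in the running time. We do not obtain ratio $O(n^{1/4})$ in strictly polynomial time for all $k$. Section~\ref{sec:discussion} describes the case that remains.

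We use two algorithms. For small $k$, we make all guesses at the start, and then run a weighted walk inside the neighborhood of the guessed vertices. Progress is measured in $\ell_2$, which lets us handle unequal degrees at a constant loss. For large $k$, we filter a weighted set of vertices through itself. One guess then doubles the progress made so far. Both algorithms are driven by Hall's theorem: a set that we construct either has a subset with few neighbors, which we take, or has a matching into $V$, which defines the next step.

We complement these algorithms with a lower bound. Call a real function of the graph a \emph{test of degree $\tau$} if it is a sum of functions, each depending on the neighborhoods of at most $\tau$ left vertices. Every polynomial of degree at most $\tau$ in the adjacency matrix is such a test.

\begin{theorem}\label{thm:lower}
For every $\eta>0$ there is $c>0$ such that the following holds for all large $n$ and all integers $1\le\tau\le n/\log^3 n$. Let $k=\lceil\sqrt{n\tau}\rceil$. There are distributions $\mathcal P,\mathcal Q$ on bipartite graphs with $n$ left vertices, and a number $b>0$, such that:
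\begin{enumerate}
\item with probability $1-o(1)$, we have $\opt\le b$ under $\mathcal P$, and $\opt\ge c\,b\,(n/\tau)^{1/4}/\sqrt{\log n}$ under $\mathcal Q$;
\item every test $F$ of degree $\tau$ satisfies $|\E_{\mathcal P}F-\E_{\mathcal Q}F|\le\eta\sqrt{\Var_{\mathcal Q}F}$.
\end{enumerate}
\end{theorem}

Up to logarithmic factors, degree $\tau$ is the usual proxy for time $\exp(\tau)$~\cite{KWB19}. So Theorem~\ref{thm:lower} is evidence that the exponent $4\delta$ in Corollary~\ref{cor:main} is optimal. It is not a lower bound for general algorithms.

\subsection{Related Work}

The closest work is~\cite{CDM17}. From it we take the ideas of paying once for the right vertices of high degree, and of pruning the optimum so that each left vertex keeps few bad neighbors. Lemma~\ref{lem:spread} and Claim~\ref{clm:core} are weighted refinements of these ideas. Our proofs do not use any result of that paper.\footnote{In particular, we avoid its subsampling reduction. The claim in Appendix~B of the arXiv version, which lifts a set $S$ in the sample to a larger set $S'$ with $N(S')=N(S)$, does not hold as stated when every left vertex has a private neighbor.} Solving the problem without its cardinality constraint, as we do in Appendix~\ref{app:pre}, is the main tool of~\cite{CDKKR16}.

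Guessing vertices of the optimum along a caterpillar is due to Bhaskara et al.~\cite{BCCFV10}, as is the idea of guessing many vertices at a time to improve the ratio. For D$k$S on $n$ vertices, they obtain ratio $O(n^{1/4})$ in time $n^{O(\log n)}$, and $O(n^{1/4-\delta})$ in time $2^{n^{O(\delta)}}$. As explained in~\cite{CDM17}, algorithms for D$k$S do not carry over to SSBVE, where every neighbor of a chosen vertex must be paid for. Our doubling step resembles the gluing arguments behind the logarithmic bounds for the Brown--Erd\H{o}s--S\'os problem~\cite{SS04,JMMS25}.

Lower bounds at the log-density threshold are known for the Sherali--Adams hierarchy~\cite{CDM17,CM18} and, in graphs, for Sum-of-Squares~\cite{JPRX23}. Dhawan, Mao and Wein~\cite{DMW23} determined when tests of degree $n^{o(1)}$ detect a planted dense subhypergraph of constant rank. Our proof of Theorem~\ref{thm:lower} uses the standard low-degree likelihood ratio calculation~\cite{KWB19}, in the samplewise form of~\cite{BBHLS21}.

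\section{The algorithms on random planted instances}\label{sec:random}

This section is motivation only, and it ignores constant factors. Let $|V|=k$, and give each left vertex a constant number of random neighbors. Plant a set $S$ of $k$ left vertices whose neighbors lie in a set $T$ of size $t$. The gap to be detected is $\rho=k/t$.

Say that a subset of $U$ has \emph{type} $(w,s)$ if it has $w$ vertices, of which $s$ lie in $S$. A set with $s\gg t\max\{1,w/k\}$ reveals the planting. Indeed, if we cut it into blocks of size at most $k$, then some block has more than $t$ vertices of $S$ and cannot be matched into $V$. Put
\[
q=n/k^2,\qquad p=k/t^2,\qquad\text{so that}\qquad p^2/q=\rho^4/n .
\]
Two vertices of $V$ have $q$ common neighbors on average, and two vertices of $T$ have $p$ common neighbors in $S$. We want to succeed once $p^2/q$ is a large constant.

Suppose that $k\le\sqrt n$, so $q\ge1$. Guess $h\in T$ and keep only the left vertices in $N(h)$. A right vertex now has degree $q$, and a vertex of $T$ has $p$ neighbors in $S$. Thus replacing $A$ by $N(N(A))$ changes type $(w,s)$ to $(qw,ps)$, with no new guess. Starting from type $(1,1)$, we always have $s\ge\sqrt w$. Such a set reveals the planting if $k/p\ll w\ll kp$. As $p^2\gg q$, the walk cannot jump over this interval.

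If $k>\sqrt n$, this walk dies out. We start instead from $U$, which has type $(k^2q,t^2p)$, and shrink it. Given a set $W$ of type $(k^2q^i,t^2p^i)$, guess $h\in T$, and keep the vertices of $W$ that share a neighbor with a vertex of $W\cap N(h)$. The result has type $(k^2q^{2i},t^2p^{2i})$. Using $N(h)$ in place of $W\cap N(h)$ changes $i$ to $i+1$. So any exponent $j$ is reached with $O(\log j)$ guesses, and a suitable $j$ reveals the planting.

Finally, guessing $\tau$ vertices at a time multiplies both $p$ and $q$ by $\tau$. The condition for success becomes $\rho^4\gg n/\tau$.

\section{Approximation algorithms for worst case instances}

\subsection{Preprocessing}

We first reduce the problem to finding one set with few neighbors per vertex. Fix integers $1\le\tau<k\le n$ and $r\ge1$. In this section we only need $|U|\le n$.

\begin{definition}
A nonempty set $A\subseteq U$ is \emph{cheap} if $|A|\le k$ and $|N(A)|\le5r|A|$. A \emph{$\rho$-procedure} for $k$ takes $G$ and $r$, and either returns a cheap set or fails. It must not fail if some $S\subseteq U$ has $|S|\ge k/2$ and $|N(S)|\le rk/\rho$.
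\end{definition}

\begin{lemma}\label{lem:pre}
Let $\rho\ge1$ be an integer, and suppose that we have a $\rho$-procedure for every $k'$ with $\tau<k'\le k$. Then SSBVE can be approximated within $O(\rho+\log(2n/\tau))$, using $M^{O(1)}$ calls on graphs of size $M^{O(1)}$ with at most $n$ left vertices, and $M^{O(\tau)}$ further time.
\end{lemma}

The proof is in Appendix~\ref{app:pre}. Our procedures try all values of their guesses, and stop as soon as any branch produces a cheap set. They begin by testing the single vertices. We analyze them by deriving a contradiction from the following assumption.

\begin{assumption}\label{asm}
With $t=k/\rho$, there is a set $S\subseteq U$ with $|S|\ge k/2$ whose neighborhood $T=N(S)$ has $|T|\le rt$. The procedure never finds a cheap set.
\end{assumption}

All lemmas and claims about the steps of a procedure are stated under this assumption. In particular, $T$ is not empty. We will use three tools.

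\paragraph{Matchings.} An \emph{$r$-matching} of $A$ assigns pairwise disjoint sets $\mu(u)\subseteq N(u)$ of size $r$ to the vertices $u\in A$. Given $A\subseteq U$ with $|A|\le k$ and $B\subseteq V$, we can find in polynomial time a set $A'\subseteq A$ with
\begin{equation}\label{eq:violator}
|N(A')\setminus B|\le r|A'|,
\end{equation}
together with an $r$-matching of $A\setminus A'$ that avoids $B$. To do so, use maximum flow to remove sets violating Hall's condition until none remains. If $B=\emptyset$, then a nonempty $A'$ is cheap. So, under Assumption~\ref{asm}, every set $A$ that we try to match with $B=\emptyset$ has an $r$-matching. This implies $|A\cap S|\le t$.

\paragraph{Discard lists.} When $B$ is not empty, we put $A'$ on a \emph{discard list} $Z$. Such a list is built from disjoint sets of size at most $k$ that satisfy~\eqref{eq:violator}. The set $B$ may grow in the meantime, but we will always have $|B|\le3rk$. When $|Z|$ first reaches $k$ or more, we have $|Z|<2k$ and $|N(Z)|\le|B|+r|Z|\le5rk$, so any $k$ of its vertices form a cheap set. Otherwise, after each addition, we match $Z$ with no forbidden vertices. Thus every discard list has an $r$-matching, and
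\begin{equation}\label{eq:discard}
|Z|<k,\qquad |Z\cap S|\le t .
\end{equation}

\paragraph{Fractional matchings.} A function $x:U\to[0,1]$ with $|x|\le k$ is the expected indicator of a random set of size at most $k$ that takes at most $n+1$ values. To see this, place consecutive half-open intervals of lengths $x(u)$ in $[0,k)$, and select those that meet a uniformly random translate of $\mathbb Z$. We call this random set the \emph{decomposition} of $x$.

\begin{lemma}\label{lem:frac}
Given $g:U\to[0,1]$ and $D\ge1$ with $|g|\le kD$, we can compute in polynomial time weights $y_{uv}\ge0$, supported on $E$, such that for all $u$ and $v$,
\[
y_{uv}\le g(u),\qquad \sum_{v'} y_{uv'}=r\,g(u),\qquad \sum_{u'} y_{u'v}\le D .
\]
Consequently, $g(S)\le tD$ for every $g$ on which the procedure performs this computation.
\end{lemma}

\begin{proof}
Let $A$ be the decomposition of $g/D$, and find an $r$-matching $\mu_A$ for each value of $A$. Then $y_{uv}=D\cdot\Pr[u\in A,\ v\in\mu_A(u)]$ has the three properties. All the weight leaving $S$ enters $T$, so $r\,g(S)\le D|T|\le Drt$.
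\end{proof}

We will also use the inequality
\begin{equation}\label{eq:hit}
1-(1-x)^s\ge sx/2\qquad\text{for integers } s\ge1\text{ and } 0\le x\le1/s .
\end{equation}

\subsection{The algorithm for small $k$}

\begin{theorem}\label{thm:walk}
If $\rho$ is a positive integer with $\rho^4\ge2^{21}\max\{n/\tau,\,k^2/\tau^2\}$, then there is a $\rho$-procedure with running time $M^{O(\tau)}$.
\end{theorem}

Put $p=\tau k/t^2$ and $q=\max\{1,\tau n/k^2\}$. The hypothesis gives
\begin{equation}\label{eq:pq}
p^2\ge2^{21}q,\qquad p\ge16,\qquad t\le k/4,\qquad\text{and by definition}\qquad k/t=pt/\tau .
\end{equation}

\subsubsection{First step}

We begin with a way to control the right degrees, at the price of setting aside $rk$ right vertices.

\begin{lemma}\label{lem:spread}
Let $f:U\to[0,1]$ and $D\ge1$ satisfy $|f|\le kD$, and let $B\subseteq V$ have size at most $2rk$. In polynomial time we can find $B'\supseteq B$ with $|B'|\le|B|+rk$, a discard list $Z$ for $B'$, and a set $X_u$ for each $u\notin Z$, such that
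\[
N(u)\setminus B'\subseteq X_u\subseteq N(u)\setminus B,\qquad |X_u|\ge r,\qquad
\sum_{u\notin Z:\,v\in X_u}\frac{r f(u)}{|X_u|}\le2D\quad\text{for all }v\in V .
\]
\end{lemma}

\begin{proof}
Start with $B'=B$ and process the left vertices in turn. For $u$, let $X_u=N(u)\setminus B'$, using the current $B'$. If $|X_u|<r$, discard $u$. Otherwise add a load of $rf(u)/|X_u|\le1$ to each vertex of $X_u$, and put every vertex whose load has reached $D$ into $B'$. No load exceeds $D+1\le2D$. The total load is at most $r|f|\le rkD$, so at most $rk$ vertices are added to $B'$.
\end{proof}

The procedure starts as follows.
\begin{itemize}
\item Guess at most $\tau$ left vertices whose neighborhood $B_0$ has size at most $rk$.
\item Apply Lemma~\ref{lem:spread} to the constant function $1$, with $D=n/k$ and $B=B_0$. Call the outputs $B_1$, $Z_1$ and $X_u$.
\item Guess $H\subseteq V$ with $|H|\le\tau$. Let $f(u)=r/|X_u|$ if $u\notin Z_1$ and $X_u$ meets $H$, and let $f(u)=0$ otherwise. The load bound gives $|f|\le2\tau n/k\le2kq$.
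\item Apply Lemma~\ref{lem:spread} to $f$, with $D=2q$ and $B=B_1$. Call the outputs $B_2$, $Z$ and $Y_u$. Note that $|B_2|\le3rk$.
\end{itemize}
Let $W=\{u\notin Z: f(u)>0\}$, and let $L_u=|Y_u|/r\ge1$ for $u\in W$. Later steps may add vertices to the discard list $Z$, and these then leave $W$.

For $u\in W$ we have $Y_u\subseteq N(u)\setminus B_1\subseteq X_u$, and hence $f(u)\le1/L_u$. The second load bound says that $\sum_{u\in W:\,v\in Y_u}f(u)/L_u\le4q$. So, writing $W_L=\{u\in W:L_u<4L\}$, every $v\in V$ satisfies
\begin{equation}\label{eq:loads}
\sum_{u\in W:\,v\in Y_u}f(u)^2\le4q,\qquad \sum_{u\in W_L:\,v\in Y_u}f(u)\le16qL .
\end{equation}

\begin{lemma}\label{lem:first}
For some choice of the guesses, $L_u\le t/\tau$ for all $u\in S\cap W$, and $f(S\cap W)\ge pt/16$. Both remain true as $Z$ grows.
\end{lemma}

\begin{proof}
Start with $B_0=\emptyset$. While some $u\in S$ has more than $rt/\tau$ neighbors outside $B_0$, add $N(u)$ to $B_0$. Since $B_0\subseteq T$, this happens at most $\tau$ times, and $|B_0|\le rk$. For this guess, $|X_u|\le rt/\tau$ for all $u\in S\setminus Z_1$. This proves the bound on $L_u$.

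Form $H$ from $\tau$ independent uniform samples of $T$. For $u\in S\setminus Z_1$, inequality~\eqref{eq:hit} shows that $X_u$ meets $H$ with probability at least $\tau|X_u|/(2rt)$. Thus $\E f(u)\ge\tau/(2t)$. By~\eqref{eq:discard}, $|S\setminus Z_1|\ge k/2-t\ge k/4$, so some $H$ gives $f(S)\ge\tau k/(8t)=pt/8$. Finally, $f(S\cap Z)\le t\le pt/16$ at all times, again by~\eqref{eq:discard}.
\end{proof}

\subsubsection{Pruning the optimum}

Fix the guesses of Lemma~\ref{lem:first}. The next claim is used only in the analysis.

\begin{claim}\label{clm:core}
There are sets $S'\subseteq S\cap W$ and $T'\subseteq T$, and a power of four $L\in[1,t/\tau]$, such that:
\begin{enumerate}[label=(\alph*)]
\item $S'\subseteq W_L$, and the vertices $u\in S'$ with $L_u\ge L$ have $f$-weight at least $pt/(64\sqrt L)$;
\item $|Y_u\setminus T'|\le r/2$ for every $u\in S'$;
\item $\sum_{u\in S'}f(u)\min\{r,|Y_u\cap Q|\}\ge p|Q|/128$ for every $Q\subseteq T'$.
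\end{enumerate}
\end{claim}

\begin{proof}
Start with $S'=S\cap W$ and $T'=T$. For $L=1,4,16,\dots$, class $L$ consists of the $u\in S'$ with $L\le L_u<4L$. Apply the following rules for as long as possible.
\begin{enumerate}[label=(\roman*)]
\item If a nonempty class $L$ has weight less than $pt/(64\sqrt L)$, delete it from $S'$.
\item If $u$ violates (b), delete it from $S'$.
\item If $Q$ violates (c), delete it from $T'$.
\end{enumerate}
Rule (i) deletes weight at most $(pt/64)\sum_{i\ge0}2^{-i}=pt/32$.

Suppose that rule (ii) deletes $u$. Then the sets $Q$ deleted while $u$ was present satisfy $\sum_Q\min\{r,|Y_u\cap Q|\}\ge r/2$. Adding up the violated inequalities in all applications of (iii), we see that $r/2$ times the weight deleted by (ii) is at most $p|T|/128\le prt/128$. So (ii) deletes weight at most $pt/64$.

The initial weight was at least $pt/16$, so $S'$ is not empty at the end. Let $L$ be its highest nonempty class. Lemma~\ref{lem:first} gives $L\le t/\tau$.
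\end{proof}

\subsubsection{Walk step}

The procedure now guesses a power of four $L\in[1,t/\tau]$ and a set $H'\subseteq V$ with $|H'|\le\tau$. It defines
\[
a_0(u)=\frac{128}{p\tau\sqrt L}\,f(u)\quad\text{if $u\in W_L$ and $Y_u$ meets $H'$,}
\]
and $a_0(u)=0$ otherwise. For $i=0,1,\dots,\lceil\log_2n\rceil$, it computes $a_{i+1}$ from $a_i$ as follows.
\begin{itemize}
\item Apply Lemma~\ref{lem:frac} to $g=\min\{1,2t\,a_i\}$ with $D=1$. (Abandon the branch if $|g|>k$.)
\item Let $A=\{u:g(u)=1\}$, which has size at most $k$. Find an $r$-matching $\mu$ of $A$ that avoids $B_2$.
\item Let $b(v)=a_i(u)$ if $v\in\mu(u)$, and $b(v)=0$ if $v$ is unmatched. For $u\in W_L$, let $\sigma(u)$ be the sum of the $r$ largest values of $b$ on $Y_u$, and put
\[
a_{i+1}(u)=\frac{512}{pr}\,f(u)\,\sigma(u).
\]
Outside $W_L$, put $a_{i+1}=0$.
\end{itemize}
If the matching does not exist, we obtain a nonempty subset of $W$ satisfying~\eqref{eq:violator} for $B_2$. We add it to $Z$ and restart the whole enumeration of $L$ and $H'$. By~\eqref{eq:discard} there are fewer than $k$ restarts. In the last enumeration $W$ does not change, and every matching exists. Take $S'$, $T'$ and $L$ from Claim~\ref{clm:core} for this final $W$.

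\begin{lemma}\label{lem:walk}
For this $L$ and some $H'$, every $a_i$ computed in the last enumeration satisfies
\begin{equation}\label{eq:inv}
a_i(S')\ge1,\qquad \|a_i\|^2\le\frac{2^{-i}}{\tau L},\qquad |a_i|\le\frac{k}{2t}=\frac{pt}{2\tau}.
\end{equation}
In particular, the branch is not abandoned.
\end{lemma}

\begin{proof}
Form $H'$ from $\tau$ independent uniform samples of $T$. If $u\in S'$ and $L_u\ge L$, then by~\eqref{eq:hit} the set $Y_u$ meets $H'$ with probability at least $\tau L/(2t)$. So (a) gives
\[
\E\,a_0(S')\ge\frac{128}{p\tau\sqrt L}\cdot\frac{pt}{64\sqrt L}\cdot\frac{\tau L}{2t}=1 .
\]
Fix $H'$ with $a_0(S')\ge1$. By~\eqref{eq:loads} and $\sqrt L\le t/\tau$,
\[
\|a_0\|^2\le\frac{2^{16}q}{p^2}\cdot\frac1{\tau L},\qquad
|a_0|\le\frac{2^{11}q\sqrt L}{p}\le\frac{2^{12}q}{p^2}\cdot\frac{pt}{2\tau}.
\]
With~\eqref{eq:pq}, this proves~\eqref{eq:inv} for $i=0$.

Now assume~\eqref{eq:inv} for $i$. Then $|g|\le k$, and Lemma~\ref{lem:frac} gives $g(S)\le t$. Outside $A$ we have $a_i=g/(2t)$, so $a_i(S'\cap A)\ge1/2$. On $A$ we have $a_i\le2t\,a_i^2$, so $a_i(A)\le2t/(\tau L)$. For $u\in S'\cap A$ we have $\mu(u)\subseteq N(u)\setminus B_2\subseteq Y_u$, and by (b) at least $r/2$ vertices of $\mu(u)$ lie in $T'$. Therefore
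\[
b(T')\ge\frac r4,\qquad \|b\|^2\le r\|a_i\|^2,\qquad |b|\le\frac{2rt}{\tau L}.
\]

For $x\ge0$, let $Q_x=\{v\in T':b(v)>x\}$. Then $\sigma(u)\ge\int_0^\infty\min\{r,|Y_u\cap Q_x|\}\,dx$. Applying (c) to each $Q_x$ gives
\[
a_{i+1}(S')\ge\frac{512}{pr}\cdot\frac{p}{128}\int_0^\infty|Q_x|\,dx=\frac4r\,b(T')\ge1 .
\]
By Cauchy--Schwarz, $\sigma(u)^2\le r\sum_{v\in Y_u}b(v)^2$. The first bound in~\eqref{eq:loads} then gives
\[
\|a_{i+1}\|^2\le\frac{2^{18}}{p^2r^2}\cdot r\cdot4q\,\|b\|^2\le\frac{2^{20}q}{p^2}\,\|a_i\|^2\le\frac12\|a_i\|^2 .
\]
Finally, $\sigma(u)\le b(Y_u)$, so the second bound in~\eqref{eq:loads} gives
\[
|a_{i+1}|\le\frac{512}{pr}\cdot16qL\,|b|\le\frac{2^{15}q}{p^2}\cdot\frac{pt}{2\tau}\le\frac{pt}{2\tau}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
By~\eqref{eq:inv}, $1\le a_i(S')^2\le n\|a_i\|^2\le n2^{-i}$. This is false for $i=\lceil\log_2n\rceil+1$, so Assumption~\ref{asm} cannot hold.

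The procedure guesses at most $3\tau$ vertices and the number $L$, and it restarts fewer than $k$ times for each choice of $B_0$ and $H$. All weights are rational, and each walk step multiplies their common denominator by a fixed integer of polynomial length. The running time is therefore $M^{O(\tau)}$.
\end{proof}

\subsection{The algorithm for large $k$}

\begin{theorem}\label{thm:square}
Suppose that $\theta=\sqrt{n\tau}/k$ is at most $1/384$, and let $\rho=192(n/\tau)^{1/4}$. Then there is a $\rho$-procedure with running time $M^{O(\tau+\log J)}$, where
\[
J=1+\frac{\log(n/\tau)}{4\log(1/\theta)} .
\]
\end{theorem}

\subsubsection{Filter step}

Let $g:U\to[0,1]$ satisfy $|g|\le kD$, where $1\le D\le k$. Compute $y$ by Lemma~\ref{lem:frac}. The \emph{kernel} of $g$ is
\[
P(u,u')=\frac{1}{r\,g(u)}\sum_{v\in V}y_{uv}\,y_{u'v},
\]
with $P(u,u')=0$ if $g(u)=0$. It is a weighted form of the relation ``$u$ and $u'$ share a neighbor''. The properties of $y$ give
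\begin{equation}\label{eq:kernel}
P(u,u')\le1,\qquad \sum_{u'}P(u,u')\le D,\qquad \sum_u g(u)P(u,u')\le D .
\end{equation}
Write $P(u,S)=\sum_{u'\in S}P(u,u')$.

\begin{claim}\label{clm:rich}
Let $S_0\subseteq S$ and $d>0$ satisfy $g(S_0)\ge td$. Then $R=\{u\in S_0:P(u,S)\ge d/8\}$ has $g(R)\ge g(S_0)/2$.
\end{claim}

\begin{proof}
Call $v\in T$ poor if $\sum_{u\in S_0}y_{uv}<d/4$. The poor vertices receive weight at most $rtd/4\le r\,g(S_0)/4$ from $S_0$. A vertex $u\in S_0\setminus R$ sends at least half of its weight $r\,g(u)$ to poor vertices, since otherwise $P(u,S)\ge\frac12\cdot\frac d4$. Hence $g(S_0\setminus R)\le g(S_0)/2$.
\end{proof}

\begin{lemma}\label{lem:filter}
Let $g$, $D$ and $P$ be as above. Let $0\le f\le g$ and $D'\ge1$ satisfy $|f|\le kD'$, and let $s\ge1$ be an integer. With $M^{O(s)}$ arithmetic operations we can list $|V|^s$ functions $f^+:U\to[0,1]$, each with $|f^+|\le sDD'$, such that the following holds. If $0<d\le t/s$, and $P(u,S)\ge d/8$ for all $u$ in a set $R$, then some function on the list has
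\[
f^+(R)\ge\frac{sd}{48t}\,f(R).
\]
\end{lemma}

\begin{proof}
We first construct numbers $z_{uv}\in[0,1]$, for all $u\in U$ and $v\in V$, such that
\begin{equation}\label{eq:z}
\sum_u f(u)z_{uv}\le DD'\quad\text{for all }v,\qquad\quad \sum_{v\in T}z_{uv}\ge\frac r3\,P(u,S)\quad\text{for all }u .
\end{equation}

Start with $B=\emptyset$ and an empty discard list $Z$, and process the left vertices in turn. For $u$, let $A$ be the decomposition of $P(u,\cdot)$, which exists by~\eqref{eq:kernel} and $D\le k$. For each value of $A$, match $A\setminus Z$ while avoiding $B$, and add the unmatched part to $Z$. Let $z'_{uv}$ be the probability, over $A$, that the resulting matching uses $v$. Add a load of $f(u)z'_{uv}\le1$ to each $v$, and put every vertex whose load has reached $DD'$ into $B$.

No load exceeds $DD'+1\le2DD'$. The total load is at most $rD|f|\le rkDD'$, so $|B|\le rk$ throughout. Thus $Z$ is a valid discard list, and at the end it has an $r$-matching $\mu$. Put $z''_{uv}=P(u,u')$ if $v\in\mu(u')$, and $z''_{uv}=0$ if $\mu$ does not use $v$. By~\eqref{eq:kernel} and $f\le g$, we have $z''_{uv}\le1$ and $\sum_uf(u)z''_{uv}\le D\le DD'$.

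Let $z=(z'+z'')/3$. The first part of~\eqref{eq:z} follows. For the second, fix $u$ and consider $u'\in S$. If $u'$ is not in the final list $Z$, then it was matched into $T$ whenever it belonged to $A$, so it contributes $rP(u,u')$ to $\sum_{v\in T}z'_{uv}$. If $u'\in Z$, it contributes the same amount to $\sum_{v\in T}z''_{uv}$. This proves~\eqref{eq:z}.

For each $(h_1,\dots,h_s)\in V^s$, we list
\[
f^+(u)=f(u)\,\min\{1,\ z_{uh_1}+\dots+z_{uh_s}\}.
\]
Then $|f^+|\le sDD'$ by~\eqref{eq:z}. Choose the $h_i$ independently and uniformly from $T$. For $u\in R$, we get $\E z_{uh_i}\ge d/(24t)$ from~\eqref{eq:z}. The minimum above is at least $1-\prod_i(1-z_{uh_i})$, so by~\eqref{eq:hit} its expectation is at least $sd/(48t)$. Summing over $R$ completes the proof.
\end{proof}

\subsubsection{Doubling step}

We now use the parameters of Theorem~\ref{thm:square}. Put $\kappa=k/\tau$ and $\gamma=\sqrt{\kappa/\theta}$. Then $\kappa\theta=\sqrt{n/\tau}\ge1$, and $t=k/\rho=\tau\gamma/192$. For $i\ge1$, define
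\[
D_i=\kappa\,\theta^{2i},\qquad d_i=2i^2\gamma\,\theta^i .
\]
Since $\theta\le1/384$, and hence $i^2\theta^{i-1}\le1$, we have
\begin{equation}\label{eq:Dd}
D_i\le k,\qquad \tau D_iD_{i'}=kD_{i+i'},\qquad \frac{\tau d_i}{t}=384\,i^2\theta^i\le1 .
\end{equation}
Also, $D_1=n/k$ and $td_1=k/96$. Let $j\ge1$ be the largest integer with $\kappa\theta^{2j-1}\ge1$. Then $j\le J$, and $D_i\ge1$ for all $i<j$.

The procedure computes once the kernel $P_1$ of the constant function $1$, with $D=D_1$. By Claim~\ref{clm:rich}, the set
\[
S^*=\{u\in S:P_1(u,S)\ge d_1/8\}
\]
has at least $k/4$ vertices. Call $f:U\to[0,1]$ \emph{$i$-small} if $|f|\le kD_i$, and \emph{$i$-good} if in addition $f(S^*)\ge td_i$. The constant function $1$ is $1$-good.

\begin{lemma}\label{lem:double}
Let $i'\in\{2i,2i+1\}$ with $i'\le j$, and let $f$ be $i$-small. By guessing at most $2\lceil\tau/i\rceil$ right vertices we obtain an $i'$-small function. If $f$ is $i$-good, then for some guess this function is $i'$-good.
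\end{lemma}

\begin{proof}
Let $s=\lceil\tau/i\rceil\le\tau$. Apply Lemma~\ref{lem:filter} with $g=f$ and $D=D'=D_i$. By~\eqref{eq:Dd}, every $f^+$ on the list is $2i$-small. Suppose that $f$ is $i$-good. Claim~\ref{clm:rich} gives $R\subseteq S^*$ with $f(R)\ge td_i/2$ on which $P(u,S)\ge d_i/8$. By~\eqref{eq:Dd}, we have $d_i\le t/s$ and $sd_i/(48t)\ge8i\theta^i$. So some $f^+$ has
\[
f^+(S^*)\ge8i\theta^i\cdot\frac{td_i}{2}=8i^3\gamma\theta^{2i}\,t\ge td_{2i}.
\]
This settles the case $i'=2i$.

If $i'=2i+1$, apply Lemma~\ref{lem:filter} again, to $f^+$, with $g=1$, $P=P_1$, $D=D_1$ and $D'=D_{2i}\ge1$. Every resulting function $f^{++}$ is $(2i+1)$-small. Take $R=S^*$ and $d=d_1$. Here $sd_1/(48t)\ge8\theta/i$, so starting from the $f^+$ found above, some $f^{++}$ has
\[
f^{++}(S^*)\ge64\,i^2\gamma\theta^{2i+1}\,t\ge td_{2i+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
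Start from the constant function $1$, and apply Lemma~\ref{lem:double} along the prefixes of the binary expansion of $j$. To each resulting $j$-small function $f$, apply Lemma~\ref{lem:frac} with $D=\max\{1,D_j\}$. This shows that $f(S)\le t\max\{1,D_j\}$. But one of these functions is $j$-good, so it has $f(S)\ge td_j$. By the choice of $j$,
\[
d_j\ge2\sqrt{\kappa\theta^{2j-1}}\ge2,\qquad \frac{d_j}{D_j}\ge\frac{2}{\sqrt{\kappa\theta^{2j+1}}}>2 .
\]
This is a contradiction, so Assumption~\ref{asm} cannot hold.

The index $i$ at least doubles in every step, so at most $4\tau+2\log_2j$ vertices are guessed. The procedure uses only the rational parameters $D_i$. Each filter step increases the bit length of the weights, over a common denominator, by at most a constant factor and an additive $O(j\log M)$. The running time is therefore $M^{O(\tau+\log J)}$.
\end{proof}

\subsection{Putting everything together}

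If $k\le\tau$, exhaustive search solves the instance in time $M^{O(\tau)}$. So assume $k>\tau$. Note that $\log(2n/\tau)=O((n/\tau)^{1/4})$, and that a $\rho$-procedure is also a $\rho'$-procedure for every $\rho'\ge\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\rho=\lceil64\max\{(n/\tau)^{1/4},(k/\tau)^{1/2}\}\rceil$. Theorem~\ref{thm:walk} gives a $\rho$-procedure for every $k'$ with $\tau<k'\le k$. Now apply Lemma~\ref{lem:pre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\lceil2^{10}(n/\tau)^{1/4+\eps}\rceil$, and consider $\tau<k'\le k$. If $k'\le384\sqrt{n\tau}\,(n/\tau)^{2\eps}$, then $(k'/\tau)^2\le2^{18}(n/\tau)^{1+4\eps}$, and Theorem~\ref{thm:walk} gives a $\rho$-procedure for $k'$. Otherwise $\theta=\sqrt{n\tau}/k'\le(n/\tau)^{-2\eps}/384$, and Theorem~\ref{thm:square} gives one with $J\le1+1/(8\eps)$. Both run in time $M^{O(\tau+\log(1/\eps))}$. Now apply Lemma~\ref{lem:pre}.
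\end{proof}

\section{A low-degree lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. The notation is independent of the previous section.

\subsection{Construction}

Let $K\ge8$ be a large constant depending on $\eta$. Put
\[
r=4\lceil\log_2n\rceil,\qquad |V|=rk,\qquad b=\bigl\lceil r\sqrt{K\tau|V|}\,\bigr\rceil,\qquad \beta=\frac{b}{|V|},\qquad \gamma=\frac{2k}{n}.
\]
Then $Kr\tau/k\le\beta^2\le4Kr\tau/k$. Since $\sqrt{n\tau}\le k\le2\sqrt{n\tau}$, for large $n$ we have
\begin{equation}\label{eq:beta}
\beta=O\bigl((\tau/n)^{1/4}\sqrt{\log n}\bigr)=o(1),\qquad \frac{\gamma r}{\beta}\le\frac{8\beta}{K}\le1 .
\end{equation}

Each left vertex $u$ draws a tuple $x_u\in V^r$, whose entries are its neighbors. Under $\mathcal Q$, the tuples are independent and uniform. Under $\mathcal P$, we first choose a uniformly random $T\subseteq V$ of size $b$. Let $\xi_T=\mathbf 1_T/\beta-1$, which has mean zero on $V$, and define
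\[
\phi_T(v_1,\dots,v_r)=\sum_{I\subseteq[r],\ |I|\ge2}\ \prod_{i\in I}\xi_T(v_i)
=\beta^{-r}\mathbf 1_{T^r}(v_1,\dots,v_r)-1-\sum_{i=1}^r\xi_T(v_i).
\]
Given $T$, the tuples are independent, with density $1+\gamma\phi_T$ relative to the uniform distribution. This is a density, because $\phi_T$ has mean zero and, by~\eqref{eq:beta},
\begin{equation}\label{eq:density}
1+\gamma\phi_T\ge\gamma\beta^{-r}\mathbf 1_{T^r}+1-\gamma r/\beta\ge\gamma\beta^{-r}\mathbf 1_{T^r}.
\end{equation}
We omit the terms with $|I|=1$ so that the degrees of the right vertices do not reveal the planting.

\begin{lemma}\label{lem:gap}
With probability $1-o(1)$, we have $\opt\le b$ under $\mathcal P$, and $\opt>|V|/4$ under $\mathcal Q$.
\end{lemma}

\begin{proof}
Under $\mathcal P$ and given $T$, each tuple lies in $T^r$ independently with probability at least $2k/n$, by~\eqref{eq:density}. By a Chernoff bound, at least $k$ tuples do so with probability $1-o(1)$. Under $\mathcal Q$, the probability that some $k$ tuples are contained in some set of $|V|/4$ right vertices is at most
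\[
\binom nk\binom{rk}{rk/4}4^{-rk}\le n^k\Bigl(\frac{(4e)^{1/4}}{4}\Bigr)^{rk}\le n^k2^{-rk}=o(1).\qedhere
\]
\end{proof}

The gap is $1/(4\beta)$, so~\eqref{eq:beta} gives item 1 of Theorem~\ref{thm:lower}.

\subsection{Bounding the advantage of a test}

Let $T,T'$ be independent uniformly random subsets of $V$ of size $b$. Their intersection has mean $\lambda=b^2/|V|\ge Kr^2\tau$. Put $w=|T\cap T'|/\lambda-1$. With inner products taken under the uniform distribution, $\langle\xi_T,\xi_{T'}\rangle=w$, and so
\[
\psi:=\langle\phi_T,\phi_{T'}\rangle=\sum_{i=2}^r\binom ri w^i,\qquad |\psi|\le r^2w^2e^{r|w|}.
\]

\begin{claim}\label{clm:moment}
For $1\le j\le\tau$, we have $\E|\psi|^j\le2(e^4r^2j/\lambda)^j$.
\end{claim}

\begin{proof}
Hoeffding~\cite[Theorem~4]{Hoe63} showed that a continuous convex function of a sample sum has no larger expectation without replacement than with replacement. Comparing $|T\cap T'|$ with a binomial variable in this way gives $\E e^{s\lambda w}\le\exp(\lambda(e^s-1-s))\le e^{\lambda s^2}$ for $|s|\le1$.

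Let $a=\sqrt{j\lambda}$. Then $rj\le a$ and $2a\le\lambda$, so $\E e^{2a|w|}\le2e^{4j}$. Also $w^{2j}\le(j/a)^{2j}e^{a|w|}$. Therefore
\[
\E|\psi|^j\le r^{2j}(j/a)^{2j}\,\E e^{2a|w|}\le2(e^4r^2j/\lambda)^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It remains to prove item 2. The density of $\mathcal P$ relative to $\mathcal Q$ is $\sum_{A\subseteq U}\gamma^{|A|}\Phi_A$, where $\Phi_A=\E_T\prod_{u\in A}\phi_T(x_u)$. The function $\Phi_A$ has mean zero in each coordinate $u\in A$. So under $\mathcal Q$ these functions are pairwise orthogonal, and those with $|A|>\tau$ are orthogonal to every test $F$ of degree $\tau$. Moreover, $\E_{\mathcal Q}\Phi_A^2=\E\psi^{|A|}$. By Cauchy--Schwarz,
\[
(\E_{\mathcal P}F-\E_{\mathcal Q}F)^2\le\Var_{\mathcal Q}F\cdot\sum_{j=1}^\tau\binom nj\gamma^{2j}\,\E\psi^j .
\]
Use Claim~\ref{clm:moment}, $\binom nj\le(en/j)^j$ and $n\gamma^2\le16\tau$. The sum is then at most $2\sum_{j\ge1}(16e^5/K)^j$, which is at most $\eta^2$ if $K$ is large enough.
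\end{proof}

\section{Discussion}\label{sec:discussion}

For $\log\log n\le\tau\le n/\log^3n$, Theorem~\ref{thm:main} gives ratio $O((n/\tau)^{1/4})$ in time $M^{O(\tau)}$, and Theorem~\ref{thm:lower} matches this for tests of degree $\tau$ up to a factor $O(\sqrt{\log n})$. The main question left open is whether ratio $O(n^{1/4})$ is possible in polynomial time for every $k$.

Our procedures take polynomial time both when $k=O(\sqrt n)$ and when $k\ge n^{1/2+\Omega(1)}$. What remains is a procedure for $\sqrt n\ll k\le n^{1/2+o(1)}$. This window also affects larger $k$, since Lemma~\ref{lem:pre} may pass through it.

There is a heuristic reason to expect that a different idea is needed there. In the model of Section~\ref{sec:random}, the planted solution is then a hypergraph with $t$ vertices and $t^{2-o(1)}$ edges. The doubling step finds in it a configuration of $j$ edges that is determined by $O(\log j)$ of its vertices. Replacing $O(\log j)$ by a constant resembles the constant-deficiency form of the Brown--Erd\H{o}s--S\'os problem with a power saving, which is open; see~\cite{JMMS25}. We do not claim a reduction. Spectral methods do better on random instances with large planted solutions~\cite{BCCFV10}, and a worst case version of them might avoid this difficulty.

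\appendix

\section{Proof of Lemma~\ref{lem:pre}}\label{app:pre}

The case $\opt=0$ is solved by taking isolated vertices. Otherwise, replace every right vertex by $n$ copies. This scales all costs equally and ensures $\opt\ge n$. We try all possible values of $\opt$ and keep the best solution found. It suffices to analyze the correct value; a run with a wrong value is abandoned as soon as one of the bounds below fails.

We maintain a set $C$ of chosen vertices, initially empty, and work in phases. At the start of a phase let $k'=k-|C|$. An optimal solution has at least $k'$ vertices outside $C$. Fix a set $S_0$ of $k'$ of them, so that $|N(S_0)|\le\opt$. If $k'\le\tau$, we find the best $k'$ vertices outside $C$ by exhaustive search. They cost at most $\opt$, and we are done.

Otherwise let $r=\lceil\rho\,\opt/k'\rceil$. Since $\opt\ge k'$, we have
\[
\rho\,\opt\le rk'\le2\rho\,\opt .
\]
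Start with $Y=\emptyset$. Repeatedly call the $\rho$-procedure for $k'$ on the left vertices outside $C\cup Y$, and add the cheap set it returns to $Y$. Stop when $|Y|\ge k'$ or when the procedure fails.

If $|Y|\ge k'$, then $|Y|<2k'$, and so $|N(Y)|\le10rk'\le20\rho\,\opt$. We add any $k'$ vertices of $Y$ to $C$, and we are done.

If the procedure fails, then $|Y|<k'$. Also $|S_0\setminus Y|<k'/2$, since $|N(S_0\setminus Y)|\le rk'/\rho$. By a minimum cut computation, find $A\subseteq Y$ minimizing
\[
|N(A)|-\frac{4\,\opt}{k'}\,|A| .
\]
The set $S_0\cap Y$ shows that the minimum is at most $-\opt$. Hence $k'/4\le|A|<k'$ and $|N(A)|\le4\,\opt$. We add $A$ to $C$ and begin a new phase.

Each phase except the last costs at most $4\,\opt$ and multiplies $k'$ by at most $3/4$. There are $O(\log(2n/\tau))$ such phases, so the total cost is $O(\rho+\log(2n/\tau))\cdot\opt$. Each phase makes at most $k$ calls, which gives the stated running time. \qed

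\end{document}
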